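\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Idempotent states on deformations of compact Lie groups]{Idempotent states on deformations of compact Lie groups and their classification for $-1\le q\le 1$}
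\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz, Skalski and Tomatsu classified the idempotent states on $U_q(2)$, $SU_q(2)$ and $SO_q(3)$ for $-1<q\le1$. We classify them on $G_q$ for every compact connected Lie group $G$ and every $q\in[-1,1]$, and on the multiparameter deformations obtained by twisting with a bicharacter of the weight lattice. For $0<|q|<1$ they are indexed by a set of simple roots and a lattice of weights, and we decide which of them are Haar states of quantum subgroups. For $|q|=1$ they correspond to closed subgroups of $G$ acting on simple twisted group algebras. On the crystal limit $G_0$ each of the chosen simple roots carries one further integer parameter. In particular we settle the case of $U_{-1}(2)$, and show that $U_q(2)$ has non-Haar idempotent states whenever $q$ is not real.
\end{abstract}
\maketitle

\section{Introduction}

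A probability measure on a compact group is equal to its convolution square exactly when it is the Haar measure of a closed subgroup. This is the theorem of Kawada and It\^o \cite{KI}. The equation
\[
\phi\star\phi=\phi,\qquad\text{where }\ \phi\star\psi=(\phi\otimes\psi)\circ\Delta,
\]
makes sense for states on any compact quantum semigroup, and its solutions are called idempotent states. Haar states of quantum subgroups, the \emph{Haar idempotents}, are among them, but Pal \cite{Pal} found that there can be others.

Franz, Skalski and Tomatsu \cite{FST} proved that there are no others on $U_q(2)$, $SU_q(2)$ and $SO_q(3)$ when $q$ is real and $0<|q|<1$. They also listed the idempotent states for $q=0$, where new families appear, and left the classification for $U_{-1}(2)$ open. For $q=-1$, quantum subgroups of $SU_{-1}(2)$, $SU_{-1}(3)$ and $U_{-1}(2)$ are described in \cite{Po,BY,BNY}, and coideals of $SU_{-1}(2)$ are studied in \cite{To}. In higher rank, Neshveyev and Tuset \cite{NT} attached a quantum subgroup of $G_q$, $0<q<1$, to each closed Poisson--Lie subgroup of $G$. The algebras at $q=0$ were constructed by Giri and Pal \cite{GP} in type $A$ and by Matassa and Yuncken \cite{MY} in general; for their coproduct see \cite{GP,DDP,Dey}.

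Here we solve the classification problem for every compact connected Lie group $G$ and the whole range of parameters. We work with the deformations $G_{q,\theta}$, where $q\in[0,1]$ and $\theta$ is any bicharacter of the weight lattice. Negative values of $q$ are covered by a particular choice of $\theta$. The answer takes three forms.

For $0<q<1$ the idempotent states are indexed by pairs $(S,\Lambda)$, where $S$ is a set of simple roots and $\Lambda$ is a group of weights orthogonal to $S$. Such a state is a Haar idempotent if and only if the antisymmetrisation of $\theta$ is trivial on $\Lambda\times S$ (Theorem \ref{thm-generic}). Thus the theorem of \cite{FST} holds on every $G_q$ with $q$ real and $0<|q|<1$, but fails on $U_q(2)$ for each non-real $q$.

For $q=1$, and hence on $G_{-1}$, the idempotent states are indexed by triples $(\Gamma,H,\beta)$. Here $\Gamma$ is a group of weights, $H$ is a closed subgroup of $G$, and $\beta$ is an action of $H$ on a simple $C^*$-algebra attached to $\Gamma$ (Theorem \ref{thm-kac}). The state is an explicit integral over $H$. As in the Kawada--It\^o theorem, which is the case $\theta=1$, closed subgroups enter as parameters and are not themselves enumerated. For $G_{-1}$ the action $\beta$ is a projective representation whose dimension is a power of $2$.

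For $q=0$ the idempotent states are indexed by triples $(S,\Lambda,\bn)$ with $(S,\Lambda)$ as above and $\bn\in\Z_+^S$ (Theorem \ref{thm-zero}).

Section 2 fixes the notation and states the results that we quote. Sections 3, 4 and 5 treat the three cases in turn and can be read independently. Corollary \ref{cor-final} combines them and determines all $G_q$ for which the Kawada--It\^o theorem holds.

\section{Notation and preliminaries}

Inner products are linear in the second variable, $\odot$ is the algebraic tensor product, and $\Z_+=\{0,1,2,\dots\}$. We write $\sigma\star\sigma'=(\sigma\otimes\sigma')\circ\Delta$ for representations as well as for functionals.

\subsection{The quantum groups $G_q$}
Let $G$ be a compact connected Lie group with maximal torus $T$. We write $X=\widehat T$ for the weight lattice, $X^+$ for the dominant weights, $Q$ for the root lattice, $\alpha_i$ ($i\in I$) for the simple roots, $2\rho$ for the sum of the positive roots, and $W$ for the Weyl group, with generators $s_i$. We fix a $W$-invariant inner product on $X\otimes\mathbb R$ for which the short roots of each simple factor have squared length $2$. Put $d_i=(\alpha_i,\alpha_i)/2$ and $\mu^i=\langle\mu,\alpha_i^\vee\rangle$. The annihilator in $T$ of $\Lambda\subset X$ is $\Lambda^\perp$.

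For $S\subset I$ let $L_S\supset T$ be the corresponding Levi subgroup, $W_S$ its Weyl group and $w_S$ the longest element of $W_S$. The group of one-dimensional representations of $L_S$ is
\[
X_S=\{\mu\in X:\mu^i=0\text{ for all }i\in S\}.
\]

For $0<q\le1$ let $\Pol(G_q)$ be the Hopf $*$-algebra of matrix coefficients $u_{v,v'}=\langle v,\,\cdot\,v'\rangle$ of the finite-dimensional unitary $X$-graded modules over the Drinfeld--Jimbo algebra, with the conventions of \cite{NT}. It has no zero divisors \cite[Chapter I.8]{BG}. The irreducible module of highest weight $\lambda$ is $V_\lambda$, with unit highest weight vector $\xi_\lambda$. For $\eta\in X_I$ we write $u^\eta$ for the corresponding central group-like unitary. Each $t\in T$ gives a character $\chi_t$. An element $f$ is \emph{homogeneous of degree} $(\mu,\mu')$ if
\begin{equation}\label{degree}
(\chi_s\star\id\star\chi_t)(f)=\mu(s)\mu'(t)f,\qquad s,t\in T.
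\end{equation}
For $f\neq0$ we then have $\mu-\mu'\in Q$.

\subsection{Representations of $C(G_q)$ and the Haar state}
Let $0<q<1$ and $q_i=q^{d_i}$. Let $\pi_i$ be the representation of $\Pol(G_q)$ on $\ell^2(\Z_+)$ which factors through the $i$-th copy of $SU_{q_i}(2)$ and sends its standard generators $\alpha,\gamma$ to
\[
\ba_ie_n=\sqrt{1-q_i^{2n}}\,e_{n-1},\qquad \bc_ie_n=q_i^ne_n .
\]
For a reduced expression $w=s_{i_1}\cdots s_{i_k}$ put $\pi_w=\pi_{i_1}\star\dots\star\pi_{i_k}$. For $\lambda\in X^+$ put $y_{w,\lambda}=u_{v,\xi_\lambda}^*u_{v,\xi_\lambda}$, where $v\in V_\lambda$ is a unit vector of weight $w\lambda$. This element has degree $(0,0)$.

\begin{theorem}[Soibelman, Reshetikhin--Yakimov]\label{thm-soi}\leavevmode
\begin{enumerate}
\item The $C^*$-algebra $C(G_q)$ is of type I. The representations $\pi_w\star\chi_t$, $w\in W$, $t\in T$, form a complete list of its pairwise inequivalent irreducible representations. For fixed $w$, the set of their equivalence classes does not depend on the reduced expression.
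\item In $\pi_w\star\chi_t$ the element $y_{w,\lambda}$ acts injectively, and for $f$ of degree $(\mu,\mu')$ it satisfies
\begin{equation}\label{ycomm}
y_{w,\lambda}\,f=q^{2(w\lambda,\mu)-2(\lambda,\mu')}f\,y_{w,\lambda}.
\end{equation}
\item The Haar state is $h(f)=\int_T\Tr\big(D\,(\pi_{w_I}\star\chi_t)(f)\big)\,dt$, where $D$ is a positive multiple of the trace class operator $\pi_{w_I}(y_{w_I,2\rho})^{1/2}$.
\end{enumerate}
\end{theorem}

See \cite[Chapter 3]{KS} and \cite[Sections 3, 4 and Theorem 5.2]{RY}. These sources take $G$ simple and simply connected. The statements pass to products of such groups and tori, and then to finite central quotients (cf.\ \cite[Theorem 2.1]{NT}).

We also need the orthogonality relations. Let $V$ be irreducible, let $F$ be its Woronowicz operator, which acts on the weight $\mu$ by $q^{-(2\rho,\mu)}$, and let $\dim_qV=\Tr F$. Then
\begin{equation}\label{schur}
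h(u_{v,v'}^*u_{v,v'})=\frac{\langle v,F^{-1}v\rangle\|v'\|^2}{\dim_qV},\qquad
h(u_{v,v'}u_{v,v'}^*)=\frac{\|v\|^2\langle v',Fv'\rangle}{\dim_qV}.
\end{equation}

\subsection{The semigroup case $q=0$}\label{sub-zero}
By a \emph{crystal} we mean a finite disjoint union of Kashiwara's crystals $B(\lambda)$, $\lambda\in X^+$, with the usual maps $\tilde e_i,\tilde f_i,\varepsilon_i,\varphi_i,\wt$; see \cite{HK}. The element of $B(\lambda)$ of weight $w\lambda$ is $b_{w\lambda}$. On $b\otimes c$, the operator $\tilde f_i$ acts on the first factor if $\varphi_i(b)>\varepsilon_i(c)$, and $\tilde e_i$ acts on the first factor if $\varphi_i(b)\ge\varepsilon_i(c)$. Otherwise they act on the second factor.

Let $\ba$ be the backward shift on $\ell^2(\Z_+)$ and $\bc$ the projection onto $\mathbb Ce_0$. For $b,c$ in a crystal put $\chi_t(u_{bc})=\delta_{bc}\wt(b)(t)$ and
\begin{equation}\label{pizero}
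\pi_i(u_{bc})=\begin{cases}(\ba^*)^{\varepsilon_i(c)}\,\bc^k\,\ba^{\varphi_i(b)}&\text{if } b=\tilde f_i^kc,\ k\ge0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Form all finite products $\sigma_1\star\dots\star\sigma_m$ of the $\pi_i$ and $\chi_t$ by means of the rule
\begin{equation}\label{copzero}
\Delta(u_{bc})=\sum_du_{bd}\otimes u_{dc},
\end{equation}
and let $u_{bc}$ be the direct sum of all the resulting operators. They are contractions by Lemma \ref{lem-rel} below. We define $\Pol(G_0)$ as the $*$-algebra generated by the $u_{bc}$. Our family is closed under $\star$, so \eqref{copzero} extends to a coproduct. Formula \eqref{degree} defines a grading in which $u_{bc}$ has degree $(\wt b,\wt c)$.

The operators \eqref{pizero} are the norm limits, as $q\to0$, of the images of matrix coefficients taken with respect to crystal bases. For semisimple $G$ we therefore obtain the crystal limit of \cite{MY}. That paper uses a single faithful representation and fewer generators. This makes no difference, because norm inequalities pass to the limit and because of Lemma \ref{lem-span}. Our proofs use only the definition just given.

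\subsection{Twisting}
Let $q\in[0,1]$ and let $\theta:X\times X\to\mathbb T$ be a bicharacter. Put
\[
\kappa(\mu,\nu)=\theta(\mu,\nu)\overline{\theta(\nu,\mu)}.
\]
The $*$-bialgebra $\Pol(G_{q,\theta})$ is the coalgebra $\Pol(G_q)$ with the new product and involution
\[
f\cdot g=\theta(\mu,\nu)\overline{\theta(\mu',\nu')}\,fg,\qquad f^\dagger=\theta(\mu,\mu)\overline{\theta(\mu',\mu')}\,f^*,
\]
for $f$ of degree $(\mu,\mu')$ and $g$ of degree $(\nu,\nu')$. The matrices of coefficients remain unitary, so states on this algebra are the same as states on its enveloping $C^*$-algebra. For $q>0$ these are the compact quantum groups of \cite{LS,Ri}. For $G=U(2)$ we get the quantum group $U_z(2)$ of \cite{ZZ}, with the complex parameter $z=q\,\kappa\big((1,0),(0,1)\big)$.

The following do not depend on $\theta$: multiplication by elements of degree $(0,0)$; the elements $f^\dagger\cdot f$ for homogeneous $f$; the $*$-subalgebra spanned by the elements of degrees $(\mu,\mu)$; and, for $q>0$, the functional $h$, the operators $F$ and the relations \eqref{schur}. For $q>0$ the twisted algebra has no zero divisors, as one sees by taking leading terms for a group ordering of $X\times X$.

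We call a functional \emph{balanced} if it vanishes in all degrees $(\mu,\mu')$ with $\mu\ne\mu'$.

\begin{lemma}\label{lem-bal}
A balanced functional is an idempotent state on $G_{q,\theta}$ if and only if it is an idempotent state on $G_q$.
\end{lemma}
\begin{proof}
Only positivity is in question. It can be tested on elements $f=\sum_\nu f_\nu$ with $f_\nu$ of degree $(\nu,\nu-\eta)$ and $\eta$ fixed. For these $f^\dagger\cdot f=g^*g$, where $g=\sum_\nu\overline{\theta(\eta,\nu)}f_\nu$.
\end{proof}

When the algebra is clear we write $fg$ and $f^*$ for the twisted operations too. We let $U_\mu$ be the unitary $\delta_\nu\mapsto\theta(\mu,\nu)\delta_{\mu+\nu}$ on $\ell^2(X)$, so that $U_\mu U_\nu=\theta(\mu,\nu)U_{\mu+\nu}$. The unitaries $\bar U_\mu$ are defined in the same way from $\bar\theta$.

\subsection{Negative values of $q$}\label{sub-neg}
Let $0<q\le1$. For $\eta\in X_I$ and $f$ of degree $(\mu,\mu')$ we have in $\Pol(G_{q,\theta})$
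\begin{equation}\label{ueta}
u^\eta f=\kappa(\eta,\mu-\mu')\,fu^\eta .
\end{equation}
If $\Xi\subset X_I$ is a subgroup with $\kappa(\Xi,Q)=1$, then the $u^\eta$, $\eta\in\Xi$, are central. Setting them equal to $1$ defines a quantum subgroup $G^\Xi_{q,\theta}$. By the Cauchy--Schwarz inequality, its idempotent states are the idempotent states $\phi$ on $G_{q,\theta}$ with $\phi(u^\eta)=1$ for all $\eta\in\Xi$.

The sign of $q$ can be changed by twisting (cf.\ \cite{BY,NY}), as follows. Embed $G$ in a compact connected group $\tilde G$ with connected centre and the same commutator subgroup, for instance $\tilde G=(G\times T)/Z(G)$. Let $\Xi$ be the group of characters of $\tilde G/G$. The weight lattice $\tilde X$ of $\tilde G$ has a basis $\epsilon_1,\epsilon_2,\dots$ which starts with the simple roots. Put $\theta(\epsilon_k,\epsilon_l)=(-1)^{(\epsilon_k,\epsilon_l)}$ if $l<k$ and $l\le|I|$, and $\theta(\epsilon_k,\epsilon_l)=1$ otherwise. Then
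\begin{equation}\label{neg}
\kappa(\mu,\alpha_i)=(-1)^{(\mu,\alpha_i)}\qquad\text{and}\qquad G_{-q}=\tilde G^{\Xi}_{q,\theta}.
\end{equation}
Indeed, twisting conjugates the dual coproduct by $\theta$. If $t_i$ and $t_i'$ act on the weight $\mu$ by $\theta(\alpha_i,\mu)$ and $\theta(\mu,\alpha_i)$, then $E_it_i$, $(-1)^{d_i}t_i'F_i$ and $K_it_it_i'$ obey the Drinfeld--Jimbo relations and coproduct formulas with parameter $-q$. We use \eqref{neg} as the definition of $G_{-q}$, including the case $q=1$.

\subsection{Idempotent states and coideals}\label{sub-idem}
Let $\mathbb G$ be a compact quantum group and $\phi$ an idempotent state on it, with GNS vector $\Omega$. By \cite[Theorem 3.3]{FST}, $\phi$ is a Haar idempotent if and only if $N_\phi=\{f:\phi(f^*f)=0\}$ is a two-sided ideal.

Let $u$ be a unitary representation of $\mathbb G$ on a finite-dimensional space $V$. The contractive idempotent $(\id\otimes\phi)(u)$ is the orthogonal projection onto
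\[
V^\phi=\{v\in V:u(v\otimes\Omega)=v\otimes\Omega\}.
\]
These spaces are preserved by intertwiners, and $V^\phi\otimes V'^\phi\subset(V\otimes V')^\phi$. Since $\phi$ is invariant under the antipode \cite[Proposition 3.4]{FST}, the space $V^\phi$ is invariant under $F$.

A \emph{coideal} is a unital $*$-subalgebra $\cB\subset\Pol(\mathbb G)$ with $\Delta(\cB)\subset\Pol(\mathbb G)\odot\cB$. The map
\[
\phi\mapsto\operatorname{span}\{u_{v,v'}:v\in V,\ v'\in V^\phi\}
\]
is a bijection from the idempotent states onto the coideals admitting an $h$-preserving conditional expectation. See \cite[Theorem 4.1]{FS}, and \cite{FLS} for the version without coamenability. If $h$ is a trace, every coideal admits such an expectation.

\section{Idempotent states on $G_{q,\theta}$ ($0<q<1$)}

We first locate an idempotent state in a single Bruhat cell. We then compare the exponential growth of quantum dimensions with the polynomial growth of ordinary ones. All Hilbert spaces in this section are separable.

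A representation of $\Pol(G_q)$ is a \emph{$w$-representation} if it is a direct integral of the $\pi_w\star\chi_t$. Equivalently, it has the form $\pi_w\star\chi$ for a representation $\chi$ of $C(T)$. A representation $\pi$ of $\Pol(G_{q,\theta})$ on $\mathsf H$ gives a representation of $\Pol(G_q)$ on $\ell^2(X)\otimes\mathsf H\otimes\ell^2(X)$, namely
\[
\tilde\pi(f)=\bar U_\mu\otimes\pi(f)\otimes U_{\mu'}\qquad\text{for $f$ of degree }(\mu,\mu').
\]
We say that $\pi$ has \emph{type $w$} if $\tilde\pi$ is a $w$-representation. Representations of different types are disjoint.

Let $*$ be the Demazure product on $W$. This is the associative product for which $s_i*w$ is the longer of $w$ and $s_iw$. For $\theta=1$ the next lemma belongs to Soibelman's theory; compare \cite[Section 3]{NT}.

\begin{lemma}\label{lem-type}
Every representation of $\Pol(G_{q,\theta})$ is a direct sum, over $w\in W$, of representations of type $w$. If $\pi$ has type $w$ and $\pi'$ has type $w'$, then $\pi\star\pi'$ has type $w*w'$.
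\end{lemma}
\begin{proof}
Suppose that $\pi$ is a $w$-representation, or that it has type $w$. Then $\pi(y_{w,\lambda})$ is injective and \eqref{ycomm} holds in $\pi$. In the second case this is because $\tilde\pi(y_{w,\lambda})=1\otimes\pi(y_{w,\lambda})\otimes1$. For real $r$, conjugation by $\pi(y_{w,\lambda})^{ir}$ multiplies an element of degree $(\mu,\mu')$ by $\mu(t)\overline{\mu'(w^{-1}t)}$, where $t\in T$ is defined by $\mu(t)=q^{2ir(w\lambda,\mu)}$. Such $t$ generate $T$, so
\begin{equation}\label{move}
\chi_t\star\pi\cong\pi\star\chi_{w^{-1}t},\qquad t\in T.
\end{equation}

Now let $\pi$ be arbitrary. By Theorem \ref{thm-soi}(1), the von Neumann algebra $M$ generated by $\tilde\pi$ contains central projections $P_w$ cutting $\tilde\pi$ into $w$-representations. The action \eqref{degree} of $T\times T$ is implemented on the two copies of $\ell^2(X)$. By \eqref{move} it preserves the class of $w$-representations, so it fixes $P_w$. Averaging shows that its fixed points in $M$ form the weak closure of the image of the elements of degree $(0,0)$. Hence $P_w=1\otimes P'_w\otimes1$, and the projections $P_w'$ give the required decomposition.

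Consider next $\pi_i\star\pi_i$. It sends the generator $\alpha$ of $\Pol(SU_{q_i}(2))$ to the contraction $\ba_i\otimes\ba_i-q_i\,\bc_i\otimes\bc_i$. This operator preserves the span of the $e_m\otimes e_n$ with $m,n\le N$, and is triangular there with eigenvalues of modulus less than $1$. Its powers therefore tend to $0$ strongly. In the one-dimensional representations $\alpha$ is unitary, so these do not contribute, and $\pi_i\star\pi_i$ is an $s_i$-representation. By \eqref{move}, Theorem \ref{thm-soi}(1) and induction on the length of $w$, the product of a $w$-representation and a $w'$-representation is a $(w*w')$-representation.

Finally let $\pi,\pi'$ have types $w,w'$. The two middle copies of $\ell^2(X)$ in $\tilde\pi\star\tilde\pi'$ carry the operators $U_\nu\otimes\bar U_\nu$. These form a multiple of the regular representation of $X$. Hence $\tilde\pi\star\tilde\pi'$ is a multiple of $\int_T^\oplus(\pi\star\chi_t\star\pi')^\sim dt$. By \eqref{move},
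\[
(\pi\star\chi_t\star\pi')^\sim\cong(\pi\star\pi')^\sim\star\chi_{w'^{-1}t}\cong(\pi\star\pi')^\sim .
\]
So $(\pi\star\pi')^\sim$ is contained in the $(w*w')$-representation $\tilde\pi\star\tilde\pi'$.
\end{proof}

\begin{lemma}\label{lem-cell}
The GNS representation of an idempotent state on $G_{q,\theta}$ has type $w_S$ for some $S\subset I$.
\end{lemma}
\begin{proof}
Let $m(w)$ be the squared norm of the component of $\Omega$ of type $w$. The GNS representation $\pi$ embeds in $\pi\star\pi$ by $\Omega\mapsto\Omega\otimes\Omega$. By Lemma \ref{lem-type}, $m$ is an idempotent probability measure on the monoid $(W,*)$. Let $S$ be minimal such that $W_S$ contains the support of $m$. The support is closed under $*$, and a sufficiently high power of the product of its elements equals $w_S$. Thus $m(w_S)>0$. Since $w_S$ is an absorbing element of $(W_S,*)$, we have $1-m(w_S)\le(1-m(w_S))^2$. Therefore $m(w_S)=1$.
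\end{proof}

\begin{lemma}\label{lem-growth}
Let $\phi$ be an idempotent state whose GNS representation $\pi$ has type $w_I$. Then $V_\lambda^\phi=0$ unless $\lambda\in X_I$.
\end{lemma}
\begin{proof}
Put $y=y_{w_I,2\rho}$. As $\pi(y)$ is injective, there is $\delta>0$ such that $P=1_{[\delta,\infty)}(\pi(y))$ satisfies $\|\Omega-P\Omega\|\le\frac12$. The projection $P_0=1_{[\delta,\infty)}(\pi_{w_I}(y))$ satisfies $P_0\le C^2D$ for some constant $C$. For homogeneous $f$ the element $f^*f$ has degree $(0,0)$, so Theorem \ref{thm-soi}(3) gives
\begin{equation}\label{dom}
\|\pi(f)P\|^2=\|P_0\pi_{w_I}(f^*f)P_0\|\le\Tr\big(P_0\pi_{w_I}(f^*f)\big)\le C^2h(f^*f).
\end{equation}

Let $V$ be irreducible with $V^\phi\neq0$. Choose a unit vector $v\in V^\phi$ with $Fv=rv$. Its weight components $v_\mu$ also satisfy $Fv_\mu=rv_\mu$. The contraction $\pi(u_{v,v})$ and its adjoint both fix $\Omega$. If $r\ge1$, then \eqref{dom} and \eqref{schur} yield
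\[
\tfrac12\le\|\pi(u_{v,v})P\Omega\|\le\sum_{\mu,\mu'}\|\pi(u_{v_\mu,v_{\mu'}})P\|
\le\frac{C\big(\sum_\mu\|v_\mu\|\big)^2}{\sqrt{\dim_qV}}\le\frac{C\dim V}{\sqrt{\dim_qV}} .
\]
If $r\le1$ we get the same bound from the adjoint. Thus
\begin{equation}\label{growth}
\dim_qV\le4C^2(\dim V)^2\qquad\text{whenever $V$ is irreducible and }V^\phi\ne0.
\end{equation}

Let $0\ne v\in V_\lambda^\phi$. The nonzero element $(u_{v,\xi_\lambda})^n$ is the coefficient of the $n$-th tensor power at the vectors $v^{\otimes n}$ and $\xi_\lambda^{\otimes n}$. So $v^{\otimes n}$ has a nonzero component in the summand $V_{n\lambda}$, and $V_{n\lambda}^\phi\ne0$ for all $n$. Now $\dim V_{n\lambda}$ is a polynomial in $n$, while $\dim_qV_{n\lambda}\ge q^{-n(2\rho,\lambda)}$. By \eqref{growth} we get $(2\rho,\lambda)=0$, that is, $\lambda\in X_I$.
\end{proof}

Let $S\subset I$ and let $\Lambda\subset X_S$ be a subgroup. Consider the functional on $\Pol((L_S)_{q,\theta})$ which equals $1$ on $u^\eta$ for $\eta\in\Lambda$ and vanishes on the coefficients of all other irreducible representations. We denote by $h_{S,\Lambda}$ its composition with the restriction map from $\Pol(G_{q,\theta})$. For $\theta=1$ this is the Haar state of the quantum subgroup $K_q^{S,\Lambda}$ of \cite{NT}.

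\begin{theorem}\label{thm-generic}
Let $0<q<1$. The functionals $h_{S,\Lambda}$, where $S\subset I$ and $\Lambda$ is a subgroup of $X_S$, are pairwise distinct and are all the idempotent states on $G_{q,\theta}$. The state $h_{S,\Lambda}$ is a Haar idempotent if and only if
\begin{equation}\label{haarcond}
\kappa(\eta,\alpha_i)=1\qquad\text{for all }\eta\in\Lambda,\ i\in S.
\end{equation}
\end{theorem}
\begin{proof}
Let $\phi$ be an idempotent state and let $S$ be as in Lemma \ref{lem-cell}. The representation $\tilde\pi$ kills the kernel of the restriction to $L_S$. This kernel is graded, so $\pi$ kills it too. Thus $\phi$ comes from an idempotent state on $(L_S)_{q,\theta}$. By Lemma \ref{lem-growth}, applied to $L_S$, that state vanishes on the coefficients of all irreducible representations of dimension greater than $1$. The function $\eta\mapsto\phi(u^\eta)$ on $X_S$ is positive definite and takes values in $\{0,1\}$. It is therefore the indicator function of a subgroup $\Lambda$, and $\phi=h_{S,\Lambda}$.

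If \eqref{haarcond} holds, then $h_{S,\Lambda}$ descends to the quantum subgroup $(L_S)^\Lambda_{q,\theta}$ of Section \ref{sub-neg}. It is invariant there, since on $\Pol((L_S)_{q,\theta})$ the map $(\id\otimes h_{S,\Lambda})\circ\Delta$ takes values in the span of the $u^\eta$, $\eta\in\Lambda$. So it is a Haar idempotent. This applies in particular when $\theta=1$. As $h_{S,\Lambda}$ is balanced, Lemma \ref{lem-bal} shows that it is an idempotent state for every $\theta$.

Conversely, suppose that $\phi=h_{S,\Lambda}$ is a Haar idempotent, and work on $(L_S)_{q,\theta}$. Let $\eta\in\Lambda$ and $i\in S$. Choose $f\neq0$ of degree $(\mu,\mu')$ with $\mu-\mu'=\alpha_i$. The ideal $N_\phi$ contains $u^\eta-1$, so by \eqref{ueta} it contains $(\kappa(\eta,\alpha_i)-1)f$. In degree $(0,0)$ the state $\phi$ agrees with the faithful Haar state of $(L_S)_{q,\theta}$. Hence $f\notin N_\phi$, and \eqref{haarcond} follows.

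The same faithfulness shows that $h_{S,\Lambda}(u_{\xi_\lambda,\xi_\lambda}^*u_{\xi_\lambda,\xi_\lambda})=1$ exactly when $\lambda\in X^+\cap X_S$. So the state determines $S$, and then also $\Lambda$.
\end{proof}

\begin{corollary}\label{cor-real}
Let $q$ be real with $0<|q|<1$. The idempotent states on $G_q$ are indexed by the pairs $(S,\Lambda)$, and all of them are Haar idempotents.
\end{corollary}
\begin{proof}
For $q>0$ take $\theta=1$. For $q<0$ use \eqref{neg}. Then \eqref{haarcond} always holds, and the subgroups of $\tilde X_S$ containing $\Xi$ correspond to the subgroups of $\tilde X_S/\Xi=X_S$.
\end{proof}

\begin{corollary}\label{cor-complex}
Let $z\in\mathbb C$ with $0<|z|<1$. All idempotent states on $U_z(2)$ are Haar idempotents if and only if $z$ is real.
\end{corollary}
\begin{proof}
Here $X_I$ is generated by $(1,1)$, the simple root is $(1,-1)$, and the value of $\kappa$ on this pair is $\bar z/z$.
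\end{proof}

For non-real $z$ the state $h_{I,X_I}$ is thus not a Haar idempotent. This reflects the fact that $SU_z(2)$ is then only a braided quantum group \cite{KMRW}.

\section{Idempotent states on $G_{1,\theta}$ and $G_{-1}$}

The Haar state of $G_{1,\theta}$ is a trace, so by Section \ref{sub-idem} we have to find all coideals. We combine two known ideas. The first is that coideals of a cocycle twist can be regarded as invariant subalgebras of a one-sided twist; see \cite{Xi} for a general algebraic version. The second is that ergodic actions of compact groups are induced from actions on simple algebras; see \cite{Wa} for von Neumann algebras.

For a subgroup $\Gamma\subset X$ let $\mathsf R_\Gamma$ be the $C^*$-algebra generated by the $\bar U_\mu$, $\mu\in\Gamma$. The torus acts on it by $\sigma_t(\bar U_\mu)=\mu(t)\bar U_\mu$. Put
\[
\Gamma_0=\{\mu\in\Gamma:\kappa(\mu,\Gamma)=1\},\qquad T_\Gamma=\Gamma_0^\perp .
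\]
The subalgebra $\mathsf R_{\Gamma_0}$ is central in $\mathsf R_\Gamma$. For each $\Gamma$ we fix, once and for all, a character of $\mathsf R_{\Gamma_0}$. Let $\mathsf N_\Gamma$ be the quotient of $\mathsf R_\Gamma$ by the ideal generated by its kernel. We write $[\,\cdot\,]$ for the quotient map and $Z_\mu=[\bar U_\mu]$. Thus $Z_\mu$ is a scalar for $\mu\in\Gamma_0$.

The algebra $\mathsf N_\Gamma$ is a twisted group algebra of $\Gamma/\Gamma_0$ with nondegenerate commutation form. By Slawny's theorem \cite{Sl} it is simple and has a unique tracial state $\tau$, and $\tau(Z_\mu)=0$ for $\mu\notin\Gamma_0$. If $\Gamma/\Gamma_0$ is finite, then $\mathsf N_\Gamma\cong M_d(\mathbb C)$ with $d^2=|\Gamma/\Gamma_0|$.

\begin{definition}
An \emph{admissible triple} $(\Gamma,H,\beta)$ consists of a subgroup $\Gamma\subset X$, a closed subgroup $H\subset G$ with $H\cap T=T_\Gamma$, and a continuous action $\beta$ of $H$ on $\mathsf N_\Gamma$ such that $\beta_t(Z_\mu)=\overline{\mu(t)}Z_\mu$ for $t\in T_\Gamma$ and $\mu\in\Gamma$.
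\end{definition}

The elements of $\Pol(G_{1,\theta})$ are functions on $G$. Define an injective linear map $\iota:\Pol(G_{1,\theta})\to C(G,\mathsf R_X)$ by
\[
(\iota f)(g)=f(g)\,\bar U_{\mu'}\qquad\text{for $f$ of degree }(\mu,\mu').
\]
It commutes with the left translations $\ell_g$, and $(\iota f)(gt)=\sigma_t((\iota f)(g))$ for $t\in T$.

\begin{lemma}\label{lem-iota}
A subspace $\cB\subset\Pol(G_{1,\theta})$ is a coideal if and only if $\iota(\cB)$ is a unital $*$-subalgebra of $C(G,\mathsf R_X)$ invariant under left translations.
\end{lemma}
\begin{proof}
The condition $\Delta(\cB)\subset\Pol(G)\odot\cB$ is equivalent to invariance under left translations. An invariant subspace is spanned by elements which are homogeneous for the first degree. If $f,f'$ have first degrees $\mu,\nu$, then $\iota(f\cdot f')=\theta(\mu,\nu)\,\iota(f)\iota(f')$ and $\iota(f^\dagger)=\theta(\mu,\mu)\,\iota(f)^*$.
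\end{proof}

For an admissible triple put
\[
\Ind\beta=\{\Phi\in C(G,\mathsf N_\Gamma):\Phi(gk)=\beta_k^{-1}(\Phi(g))\text{ for }g\in G,\ k\in H\}.
\]
Let $\cB(\Gamma,H,\beta)$ be the set of all $f$ such that $\iota f$ takes values in $\mathsf R_\Gamma$ and $[\iota f]\in\Ind\beta$. By Lemma \ref{lem-iota} it is a coideal.

\begin{lemma}\label{lem-formula}
The map $f\mapsto[\iota f]$ is a bijection from $\cB(\Gamma,H,\beta)$ onto the $G$-finite vectors of $\Ind\beta$. The idempotent state of this coideal is given, on $f$ of degree $(\mu,\mu')$, by
\begin{equation}\label{kacstate}
\phi_{\Gamma,H,\beta}(f)=\begin{cases}\displaystyle\int_Hf(k)\,\tau\big(Z_\mu^*\,\beta_k(Z_{\mu'})\big)\,dk&\text{if }\mu,\mu'\in\Gamma,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Let $V$ be an irreducible $G$-module and let $V_\Gamma$ be the sum of its weight spaces with weights in $\Gamma$. Define
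\[
j:V_\Gamma\to V\otimes\mathsf N_\Gamma,\qquad j(v)=\sum_\mu v_\mu\otimes Z_\mu .
\]
This is an isometry into $V\otimes L^2(\mathsf N_\Gamma,\tau)$. The group $T_\Gamma$ fixes a nonzero vector $v_\mu\otimes Z_\nu$ exactly when $\mu-\nu\in\Gamma_0$. In that case $\mu\in\Gamma$ and $Z_\nu$ is a multiple of $Z_\mu$. So the range of $j$ is $(V\otimes\mathsf N_\Gamma)^{T_\Gamma}$, which contains $(V\otimes\mathsf N_\Gamma)^H$.

By Frobenius reciprocity, the isotypic component of $\Ind\beta$ attached to $V$ is spanned by the functions $g\mapsto(\langle v,g\,\cdot\,\rangle\otimes\id)(\zeta)$, with $v\in V$ and $\zeta\in(V\otimes\mathsf N_\Gamma)^H$. For $v'\in V_\Gamma$ the function $[\iota u_{v,v'}]$ is given by the same formula with $\zeta=j(v')$. This proves the first claim, and shows that the idempotent state $\phi$ of our coideal has $V^\phi=j^{-1}\big((V\otimes\mathsf N_\Gamma)^H\big)$. The trace $\tau$ is $\beta$-invariant, being unique. Hence the orthogonal projection onto $V^\phi$ is $j^*\big(\int_Hk\otimes\beta_k\,dk\big)j$ on $V_\Gamma$ and zero on $V_\Gamma^\perp$. Its matrix entries are \eqref{kacstate}.
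\end{proof}

\begin{theorem}\label{thm-kac}
The map $(\Gamma,H,\beta)\mapsto\phi_{\Gamma,H,\beta}$ is a bijection from the admissible triples onto the idempotent states on $G_{1,\theta}$.
\end{theorem}
\begin{proof}
Let $\cB$ be a coideal. We construct a triple from it. The values $(\iota f)(e)$, $f\in\cB$, form a $\sigma$-invariant unital $*$-subalgebra of the span of the $\bar U_\mu$. This subalgebra is therefore the span of $\{\bar U_\mu:\mu\in\Gamma\}$ for a subgroup $\Gamma\subset X$. By translation invariance, every $\iota f$ with $f\in\cB$ takes values in $\mathsf R_\Gamma$.

Let $\mathsf B\subset C(G,\mathsf N_\Gamma)$ be the norm closure of $[\iota\cB]$. Evaluation at any $g\in G$ maps $\mathsf B$ onto $\mathsf N_\Gamma$. Its kernel $J_g=\ell_g(J_e)$ is a maximal ideal, because $\mathsf N_\Gamma$ is simple. Let $H=\{g:J_g=J_e\}$, a closed subgroup. Left translations by $H$ induce a continuous action $\beta$ on $\mathsf B/J_e=\mathsf N_\Gamma$, given by $\beta_k(\Phi(e))=\Phi(k^{-1})$. Then $\mathsf B\subset\Ind\beta$.

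If $t\in T_\Gamma$, then $\sigma_t$ descends to $\mathsf N_\Gamma$ and $\Phi(t)=\sigma_t(\Phi(e))$ for $\Phi\in\mathsf B$. So $t\in H$ and $\beta_t=\sigma_t^{-1}$. If $t\in T\setminus T_\Gamma$, choose $\mu\in\Gamma_0$ with $\mu(t)\ne1$, and $f\in\cB$ with $(\iota f)(e)=\bar U_\mu-Z_\mu1$. Then $[\iota f]$ vanishes at $e$ but not at $t$, so $t\notin H$. Thus $(\Gamma,H,\beta)$ is admissible, and $\cB\subset\cB(\Gamma,H,\beta)$.

We claim that $\mathsf B=\Ind\beta$. Glimm's theorem \cite{Gl} says that a unital $C^*$-subalgebra which separates the points of the weak$^*$ closure of the pure states is the whole algebra. The algebra $C(G/H)$ is central in $\Ind\beta$. So every state in that closure restricts to a character of $C(G/H)$, and factors through evaluation at some $g$. Two such states belonging to the same coset are separated by $\mathsf B$, since $\mathsf B$ maps onto $\mathsf N_\Gamma$. If $gH\ne g'H$, then $J_g+J_{g'}=\mathsf B$, so evaluation at $g$ and $g'$ maps $\mathsf B$ onto $\mathsf N_\Gamma\oplus\mathsf N_\Gamma$. Hence states belonging to different cosets are separated too, and the claim follows. The isotypic components of $\Ind\beta$ are finite-dimensional, so $[\iota\cB]$ contains all of them. By Lemma \ref{lem-formula}, $\cB=\cB(\Gamma,H,\beta)$. This proves surjectivity.

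For injectivity we check that the construction, applied to $\cB=\cB(\Gamma,H,\beta)$, returns $(\Gamma,H,\beta)$. Let $\mu\in\Gamma$. Since $H\cap T=T_\Gamma$, the function $t\mapsto\mu(t)Z_\mu$ defines a continuous section of the bundle $G\times_H\mathsf N_\Gamma$ over the closed set $TH/H$. It extends to an element of $\Ind\beta$. By density there is $f\in\cB$ with $\int_T\overline{\mu(t)}\,[\iota f](t)\,dt\ne0$, and then $\bar U_\mu$ occurs in $(\iota f)(e)$. So we recover $\Gamma$. Now $\mathsf B=\Ind\beta$ contains $C(G/H)$, so the stabiliser of $J_e$ is $H$, and the induced action is $\beta$.
\end{proof}

For $\theta=1$ we may take $Z_\mu=1$. Then $H$ determines the triple and \eqref{kacstate} is its Haar measure.

\begin{corollary}\label{cor-minus}
Let $\tilde G,\theta,\Xi$ be as in \eqref{neg}. The idempotent states on $G_{-1}$ correspond bijectively, by \eqref{kacstate}, to the admissible triples for $(\tilde G,\theta)$ such that $\Xi\subset\Gamma$ and $\beta_k(Z_\eta)=\overline{\eta(k)}Z_\eta$ for all $\eta\in\Xi$, $k\in H$. In each of them $\mathsf N_\Gamma\cong M_{2^m}(\mathbb C)$ for some $m\ge0$, so that $\beta$ is a homomorphism $H\to PU(2^m)$.
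\end{corollary}
\begin{proof}
By \eqref{kacstate}, the stated conditions say that $\phi_{\Gamma,H,\beta}(u^\eta)=1$ for $\eta\in\Xi$. Since $\kappa$ takes the values $\pm1$, we have $2\Gamma\subset\Gamma_0$.
\end{proof}

The case left open in \cite{FST} takes the following form.

\begin{corollary}
Let $T\subset U(2)$ be the diagonal torus. The idempotent states on $U_{-1}(2)$ are indexed by the following data.
\begin{enumerate}
\item Closed subgroups $H\subset U(2)$ such that $H\cap T$ is infinite or has even order.
\item Pairs $(H,\beta)$, where $H\subset U(2)$ is a closed subgroup such that $H\cap T$ is finite with Sylow $2$-subgroup $\{\diag(\pm1,\pm1)\}$, and $\beta:H\to SO(3)$ is a continuous homomorphism with $\beta(\diag(s,t))=\diag(s,t,st)$ for $s,t=\pm1$.
\end{enumerate}
\end{corollary}
\begin{proof}
We can take $\tilde G=U(2)$. Then $X=\Z^2$ and $\kappa(\mu,\nu)=(-1)^{\det(\mu,\nu)}$. If the index of $\Gamma$ is infinite or even, then $\Gamma_0=\Gamma$ and $\mathsf N_\Gamma=\mathbb C$. This gives (1). If the index is odd, then $\Gamma_0=2\Gamma$, $\mathsf N_\Gamma\cong M_2(\mathbb C)$ and $T_\Gamma=\Gamma^\perp\times\{\diag(\pm1,\pm1)\}$. The first factor has odd order and must act trivially. The second acts faithfully, and we can identify $\operatorname{Aut}\mathsf N_\Gamma$ with $SO(3)$ so that it acts as in (2). The condition on the first factor is then automatic, because the diagonal subgroup of $SO(3)$ is its own centraliser.
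\end{proof}

We finish this section by showing that non-Haar idempotents exist in every noncommutative case.

\begin{proposition}\label{prop-nonhaar}
Let $\Xi\subset X_I$ be a subgroup with $\kappa(\Xi,Q)=1$. The following are equivalent:
\begin{enumerate}
\item every idempotent state on $G_{1,\theta}^\Xi$ is a Haar idempotent;
\item $\kappa(X,Q)=1$;
\item $\Pol(G^\Xi_{1,\theta})$ is commutative.
\end{enumerate}
\end{proposition}
\begin{proof}
The definition of the twisted product gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is the Kawada--It\^o theorem. Suppose that (2) fails. The strictly dominant weights generate $X$, so $\kappa(\nu,\alpha_i)\ne1$ for some $i$ and some strictly dominant $\nu$.

Put $\Gamma=\Z\alpha_i+\Xi$. Then $\alpha_i\in\Gamma_0$, so $T_\Gamma$ commutes with the rank one subgroup of $G$ attached to $\alpha_i$. Let $g=\exp(r(E_i-F_i))$ with $r>0$ small, and let $K=g\,\alpha_i^\vee(\mathbb T)\,g^{-1}$. Then $K\cap T=\{\alpha_i^\vee(\pm1)\}\subset\Gamma^\perp$. Hence $H=T_\Gamma K$ is part of an admissible triple in which $K$ acts trivially. The corresponding state $\phi$ satisfies $\phi(u^\eta)=1$ for $\eta\in\Xi$.

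Let $v_m\in V_\nu$ be the normalisation of $F_i^m\xi_\nu$, $0\le m\le\nu^i$. Put $f=u_{v_0,v_0}$ and $f'=u_{v_1,v_0}^\dagger$. Then $f\cdot f'=\kappa(\nu,\alpha_i)\,f'\cdot f$. This element has degree $(\alpha_i,0)$, and $Z_{\alpha_i}$ is a scalar. So up to a factor of modulus one, $\phi(f\cdot f')$ equals
\begin{align*}
\int_H\langle v_0,kv_0\rangle\langle kv_0,v_1\rangle\,dk&=\sum_m|\langle gv_m,v_0\rangle|^2\langle v_0,gv_m\rangle\langle gv_m,v_1\rangle\\
&=\langle gv_0,v_1\rangle+O(r^2).
\end{align*}
The first term has exact order $r$, so the value is nonzero for small $r$. Thus $\phi$ is not a trace. A quantum subgroup of $G_{1,\theta}$ has an involutive antipode and hence a tracial Haar state. So $\phi$ is not a Haar idempotent.
\end{proof}

\section{Idempotent states on the compact quantum semigroups $G_{0,\theta}$}

For $q=0$ there is no antipode, and the results of Section \ref{sub-idem} are not available. We use instead that the matrices $(u_{bc})$ are triangular: by \eqref{pizero}, $u_{bc}=0$ unless $b$ is obtained from $c$ by applying operators $\tilde f_i$. In particular each $u_{bb}$ is group-like. Note also that $u_{bc}$ is unchanged if we apply to $b$ and $c$ an isomorphism of the connected component containing them.

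The first two lemmas concern $\theta=1$. They are versions of relations found by Matassa and Yuncken \cite{MY}, and the second uses their Cartan braiding. We give direct proofs.

\begin{lemma}\label{lem-rel}
For every crystal the matrix $(u_{bc})$ is unitary. Moreover $u_{bc}u_{b'c'}=u_{b\otimes b',\,c\otimes c'}$.
\end{lemma}
\begin{proof}
Both properties pass from $\sigma$ and $\sigma'$ to $\sigma\star\sigma'$, and both are clear for $\chi_t$. For $\pi_i$ only the $i$-strings matter, so let $G=SU(2)$. Number $B(n)$ as $0,\dots,n$, starting from the highest weight. The nonzero entries are $u^n_{kl}=(\ba^*)^l\bc^{k-l}\ba^{n-k}$ for $l\le k$. For $B(1)=\{+,-\}$ we get the unitary matrix $\left(\begin{smallmatrix}\ba&0\\ \bc&\ba^*\end{smallmatrix}\right)$. The crystal $B(n)\otimes B(1)$ consists of the two strings
\[
0\otimes+,\ \dots,\ n\otimes+,\ n\otimes-\qquad\text{and}\qquad0\otimes-,\ \dots,\ (n-1)\otimes- .
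\]
The product rule for this crystal amounts to the identities
\begin{align*}
u^n_{kl}\,\ba&=u^{n+1}_{kl},& u^n_{kl}\,\bc&=\delta_{kn}\,u^{n+1}_{n+1,l},\\
u^n_{kl}\,\ba^*&=u^{n-1}_{kl}\quad(k<n),& u^n_{nl}\,\ba^*&=\delta_{ln}\,u^{n+1}_{n+1,n+1}.
\end{align*}
They follow from $\ba\ba^*=1$ and $\ba\bc=0$. By induction, the matrix of $B(1)^{\otimes n}$ is the $n$-th tensor power of the matrix of $B(1)$. As $B(n)$ is a component of $B(1)^{\otimes n}$, both claims follow.
\end{proof}

For $b\in B(\lambda)$ put $x_b=u_{b,b_\lambda}$. Unitarity gives $\sum_{b\in B(\lambda)}x_b^*x_b=1$.

\begin{lemma}\label{lem-span}
The elements $x_b^*x_c$, with $b\in B(\lambda)$, $c\in B(\mu)$ and $\lambda,\mu\in X^+$, span $\Pol(G_0)$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be their span, a selfadjoint subspace. Given $u_{bc}$, choose $\mu\in X^+$ with $\mu^i\ge\varepsilon_i(c)$ for all $i$. Then $b_\mu\otimes c$ is a highest weight element, so
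\[
u_{bc}=\sum_{d\in B(\mu)}x_d^*x_du_{bc}=\sum_{d\in B(\mu)}x_d^*\,u_{d\otimes b,\,b_\mu\otimes c}\in\mathcal A .
\]
A product $x_bx_c$ is either $x_{b\otimes c}$ or $0$. So $\mathcal A$ is an algebra, and we are done, once we show that $x_bx_c^*\in\mathcal A$ for $b\in B(\lambda)$ and $c\in B(\mu)$.

Let $R$ be the isomorphism from the component of $b_\lambda\otimes b_\mu$ in $B(\lambda)\otimes B(\mu)$ onto the component of $b_\mu\otimes b_\lambda$ in $B(\mu)\otimes B(\lambda)$. For $d',c'\in B(\mu)$, Lemma \ref{lem-rel} gives
\[
\sum_{d,c_1:\ R(d\otimes c_1)=d'\otimes b}x_d\,u_{c_1c'}=\sum_{c_2,b':\ R(b_\lambda\otimes c')=c_2\otimes b'}u_{d'c_2}\,u_{bb'} ,
\]
where each sum has at most one term. Multiply by $x_{d'}^*$ on the left and by $u_{cc'}^*$ on the right, and sum over $d'$ and $c'$. By unitarity,
\begin{equation}\label{braid}
\sum_{d,d':\ R(d\otimes c)=d'\otimes b}x_{d'}^*x_d=\sum_{c',b':\ R(b_\lambda\otimes c')=b_\mu\otimes b'}u_{bb'}u_{cc'}^* .
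\end{equation}
Consider a term on the right. One word in the $\tilde f_i$ takes $b_\lambda\otimes b_\mu$ to $b_\lambda\otimes c'$ and also takes $b_\mu\otimes b_\lambda$ to $b_\mu\otimes b'$. Suppose that this word is not empty, and let $\tilde f_i$ be the letter applied first. It acts on the second factor in both cases, so $\lambda^i=\mu^i=0$. But then $\tilde f_i(b_\lambda\otimes b_\mu)=0$, a contradiction. Hence $c'=b_\mu$ and $b'=b_\lambda$, and the right side of \eqref{braid} is $x_bx_c^*$.
\end{proof}

Twisting changes these spanning elements only by scalars, so the lemma also holds in $\Pol(G_{0,\theta})$.

We can now define the states. Let $\omega_{i,n}=\langle e_n,\pi_i(\cdot)e_n\rangle$ and $h_\Lambda=\int_{\Lambda^\perp}\chi_t\,dt$. These are states on $\Pol(G_0)$. Let $S\subset I$, let $\Lambda\subset X_S$ be a subgroup and let $\bn=(n_i)\in\Z_+^S$. Choose a reduced expression $w_S=s_{i_1}\cdots s_{i_k}$ and put
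\begin{equation}\label{psi}
\psi_{S,\Lambda,\bn}=\omega_{i_1,n_{i_1}}\star\dots\star\omega_{i_k,n_{i_k}}\star h_\Lambda .
\end{equation}
We regard this as a functional on $\Pol(G_{0,\theta})$ for every $\theta$.

Until Theorem \ref{thm-zero} we assume that the commutator subgroup of $G$ is simply connected, and we choose $\varpi_i\in X^+$ with $(\varpi_i)^j=\delta_{ij}$. For $\nu\in X^+$ put $a_\nu=x_{b_\nu}$. This is a group-like element of degree $(\nu,\nu)$, and $\pi_i(a_\nu)=\ba^{\nu^i}$. Identities between products of the $u_{bb}$ and their adjoints do not depend on $\theta$. As these products are group-like, such identities can be checked in the $\pi_i$ and $\chi_t$ alone. In this way we get
\begin{gather}
a_\nu a_{\nu'}=a_{\nu+\nu'},\qquad a_\nu a_\nu^*=1,\notag\\
a_\nu a_{\nu'}^*=a_{\nu'-\delta}^*\,a_{\nu-\delta},\quad\text{where }\delta=\textstyle\sum_i\min(\nu^i,\nu'^i)\varpi_i,\label{aa}\\
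u_{bb}=a_\epsilon^*\,a_{\epsilon+\wt b},\quad\text{where }\epsilon=\textstyle\sum_i\varepsilon_i(b)\varpi_i.\label{ubb}
\end{gather}
In \eqref{ubb} we have $(\epsilon+\wt b)^i=\varphi_i(b)$. Likewise, the elements $p_{i,n}=a_{n\varpi_i}^*a_{n\varpi_i}$ are commuting group-like projections which decrease with $n$, and $a_\nu^*a_\nu=\prod_ip_{i,\nu^i}$.

The next observation explains the extra families at $q=0$.

\begin{lemma}\label{lem-dil}
Let $\nu\in X^+$. The map $D_\nu\omega=\omega(a_\nu\,\cdot\,a_\nu^*)$ preserves convolution. It is a bijection from the set of all states onto the set of states $\phi$ with $\phi(a_\nu^*a_\nu)=1$, with inverse $\phi\mapsto\phi(a_\nu^*\,\cdot\,a_\nu)$. It preserves balanced functionals, and on them it does not depend on $\theta$.
\end{lemma}
\begin{proof}
The element $a_\nu$ is a group-like coisometry of degree $(\nu,\nu)$. A state $\phi$ with $\phi(p)=1$ for a projection $p$ satisfies $\phi=\phi(p\,\cdot\,p)$. All the claims follow from these two facts.
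\end{proof}

Once $S$ is fixed, we write $\bar b_\lambda=b_{w_S\lambda}\in B(\lambda)$.

\begin{lemma}\label{lem-exist}
The functional $\psi_{S,\Lambda,\bn}$ is a balanced idempotent state. It equals $D_\nu\psi_{S,\Lambda,0}$, where $\nu=\sum_{i\in S}n_i\varpi_i$. For $\theta=1$, $b\in B(\lambda)$ and $c\in B(\mu)$,
\begin{equation}\label{psival}
\psi_{S,\Lambda,0}(x_b^*x_c)=\begin{cases}1&\text{if }b=\bar b_\lambda,\ c=\bar b_\mu\text{ and }\mu-\lambda\in\Lambda,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular \eqref{psi} does not depend on the reduced expression.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem-bal} and \ref{lem-dil} we may take $\theta=1$. Write $\psi=\psi_{S,\Lambda,0}$. The vector $\pi_i(u_{dc})e_0$ equals $e_{\varepsilon_i(c)}$ if $d=\tilde f_i^{\varphi_i(c)}c$, and is zero otherwise. If $s_iw$ is longer than $w$, then $c=b_{w\lambda}$ satisfies $\varepsilon_i(c)=0$ and $\tilde f_i^{\varphi_i(c)}c=b_{s_iw\lambda}$. Hence
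\[
(\pi_{i_1}\star\dots\star\pi_{i_k}\star\chi_t)(x_b)\,e_0^{\otimes k}=\delta_{b,\bar b_\lambda}\,\lambda(t)\,e_0^{\otimes k},
\]
and \eqref{psival} follows. Since $w_S$ fixes $X_S$ pointwise, \eqref{psival} and Lemma \ref{lem-span} show that $\psi$ is balanced.

By \eqref{psival}, $(\psi\star\psi)(x_b^*x_c)$ vanishes if $\mu-\lambda\notin\Lambda$. If $\mu-\lambda\in\Lambda$, it equals $\psi(u_{b,\bar b_\lambda}^*u_{c,\bar b_\mu})$. For $i\in S$ we have $\pi_i(u_{b,\bar b_\lambda})=\delta_{b,\bar b_\lambda}(\ba^*)^{m}$ with $m=-(w_S\lambda)^i$, and the exponent for $\mu$ is the same. So the last value is $\delta_{b,\bar b_\lambda}\delta_{c,\bar b_\mu}$. Thus $\psi$ is idempotent.

Finally, $D_\nu\omega_{i,0}=\omega_{i,n_i}$ for $i\in S$, and $D_\nu h_\Lambda=h_\Lambda$. Lemma \ref{lem-dil} completes the proof.
\end{proof}

\begin{lemma}\label{lem-unique}
Let $\phi$ be an idempotent state on $G_{0,\theta}$ and let $S\subset I$. Suppose that $\phi(p_{i,1})=0$ for $i\in S$, and that $\phi(p_{i,n})=1$ for $i\notin S$ and all $n$. Then $\phi=\psi_{S,\Lambda,0}$ for a subgroup $\Lambda\subset X_S$.
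\end{lemma}
\begin{proof}
We work in the GNS representation. The first hypothesis gives
\begin{equation}\label{akill}
a_\nu\Omega=0\qquad\text{for }\nu\in X^+\setminus X_S .
\end{equation}

\emph{Step 1: if $u_{bc}\Omega\ne0$, then $b$ is obtained from $c$ by operators $\tilde f_i$ with $i\in S$.} Let $N$ exceed all values of the $\varphi_i$ on the crystal, and put $p=\prod_{i\notin S}p_{i,N}$. Then $p\Omega=\Omega$ and $\Delta(u_{bc}p)=\sum_du_{bd}p\otimes u_{dc}p$. For $i\notin S$ the matrix $(\pi_i(u_{bc}p))$ is diagonal, by \eqref{pizero}. So $u_{bc}p=0$ unless $b$ and $c$ are related as claimed. This identity does not depend on $\theta$, because $p$ has degree $(0,0)$.

\emph{Step 2: if $b\in B(\lambda)$ and $x_b\Omega\neq0$, then $b=\bar b_\lambda$.} Let $m=|B(\lambda)|$. Since $\phi=\phi^{\star m}$,
\[
\|x_b\Omega\|=\Big\|\sum u_{c_0c_1}\Omega\otimes\dots\otimes u_{c_{m-1}c_m}\Omega\Big\|,
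\]
where the sum runs over the sequences with $c_0=b$ and $c_m=b_\lambda$. Take a nonzero term. By Step 1 each $c_{j-1}$ is obtained from $c_j$ by operators $\tilde f_i$ with $i\in S$. So two consecutive members are equal, say to $c$, and $u_{cc}\Omega\ne0$. By \eqref{ubb} and \eqref{akill}, $\varphi_i(c)=0$ for all $i\in S$. Hence $b=c$. It is the lowest weight element of the $L_S$-crystal generated by $b_\lambda$, which is $\bar b_\lambda$.

Put $z_\lambda=x_{\bar b_\lambda}$. By unitarity $\|z_\lambda\Omega\|=1$. By Step 2 and Lemma \ref{lem-span}, it remains to find the numbers $\phi(z_\lambda^*z_\mu)$.

\emph{Step 3: if $\phi(z_\lambda^*z_\mu)\ne0$, then $\mu-\lambda\in X_S$.} Idempotency and Step 2 give
\[
\phi(z_\lambda^*z_\mu)=\phi\big(u_{\bar b_\lambda\bar b_\lambda}^*u_{\bar b_\mu\bar b_\mu}\big)\,\phi(z_\lambda^*z_\mu).
\]
By \eqref{aa} and \eqref{ubb}, $u_{\bar b_\lambda\bar b_\lambda}^*u_{\bar b_\mu\bar b_\mu}=a_\eta^*a_{\eta'}$ for some $\eta,\eta'\in X^+$ with $\eta'-\eta=w_S(\mu-\lambda)$. By \eqref{akill} both $\eta$ and $\eta'$ lie in $X_S$, and so does $\mu-\lambda$.

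\emph{Step 4.} Steps 2 and 3 show that $\phi$ is balanced. By Lemma \ref{lem-bal} we may now take $\theta=1$. The element $\bar b_\lambda\otimes\bar b_\mu$ is the only one of weight $w_S(\lambda+\mu)$ in $B(\lambda)\otimes B(\mu)$, so $z_\lambda z_\mu=z_{\lambda+\mu}$. The contraction $z_\eta$ maps the unit vector $z_\lambda\Omega$ to a unit vector, so $z_\eta^*z_\eta z_\lambda\Omega=z_\lambda\Omega$. Therefore
\[
\langle z_{\lambda+\eta}\Omega,z_{\mu+\eta}\Omega\rangle=\langle z_\lambda\Omega,z_\mu\Omega\rangle ,
\]
and $\Psi(\mu-\lambda)=\phi(z_\lambda^*z_\mu)$ is a well-defined positive definite function on $X$. It vanishes outside $X_S$ by Step 3. Every element of $X_S$ is a difference $\mu-\lambda$ with $\lambda,\mu\in X^+\cap X_S$. Then $z_\lambda^*z_\mu=a_\lambda^*a_\mu$ is group-like, so $\Psi(\mu-\lambda)\in\{0,1\}$. Thus $\Psi$ is the indicator function of a subgroup $\Lambda\subset X_S$, and $\phi$ is given by \eqref{psival}.
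\end{proof}

\begin{theorem}\label{thm-zero}
Let $G$ be any compact connected Lie group. The functionals $\psi_{S,\Lambda,\bn}$, where $S\subset I$, $\Lambda$ is a subgroup of $X_S$ and $\bn\in\Z_+^S$, are pairwise distinct and are all the idempotent states on $G_{0,\theta}$. For $S=\emptyset$ they are the Haar measures of the closed subgroups of $T$. For $S\neq\emptyset$ their null spaces are not two-sided ideals, so they are not Haar idempotents.
\end{theorem}
\begin{proof}
Assume first that the commutator subgroup of $G$ is simply connected. Let $\phi$ be an idempotent state. Each $\phi(p_{i,n})$ is $0$ or $1$. Put
\[
n_i=\sup\{n:\phi(p_{i,n})=1\},\qquad S=\{i:n_i<\infty\},\qquad\nu=\sum_{i\in S}n_i\varpi_i .
\]
Then $\phi(a_\nu^*a_\nu)=1$. By Lemma \ref{lem-dil}, $\phi=D_\nu\phi'$ for an idempotent state $\phi'$, and
\[
\phi'(p_{i,n})=\phi(a_{\nu+n\varpi_i}^*a_{\nu+n\varpi_i})=\phi(p_{i,\nu^i+n}).
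\]
So $\phi'$ satisfies the hypotheses of Lemma \ref{lem-unique}, and Lemma \ref{lem-exist} gives $\phi=\psi_{S,\Lambda,\bn}$. By \eqref{psi}, $\psi_{S,\Lambda,\bn}(p_{i,n})=0$ exactly when $i\in S$ and $n>n_i$. So the state determines $S$ and $\bn$, and then \eqref{psival} determines $\Lambda$.

In general, $G$ has a finite covering $G'$ with simply connected commutator subgroup. Let $X'\supset X$ be its weight lattice, and extend $\theta$ to a bicharacter of $X'$. We claim that $\Pol(G_{0,\theta})$ is the part of $\Pol(G'_{0,\theta})$ with degrees in $X\times X$. That part is spanned by the $x_b^*x_c$ with $b\in B(\lambda)$, $c\in B(\mu)$ and $\mu-\lambda\in X$. Choose a dominant $\eta\in X'$ with $\eta+\lambda\in X$. Then
\[
x_b^*x_c=\sum_{d\in B(\eta)}(x_dx_b)^*(x_dx_c)\in\Pol(G_{0,\theta}),
\]
which proves the claim. In the same way, if the degrees of $f$ lie in one coset of $X\times X$, then $f^*f$ is a sum of elements $g^*g$ with $g\in\Pol(G_{0,\theta})$. Hence extension by zero identifies the idempotent states on $G_{0,\theta}$ with the idempotent states on $G'_{0,\theta}$ which vanish in all other degrees. By Lemma \ref{lem-exist} these are the $\psi_{S,\Lambda,\bn}$ with $\Lambda\subset X$.

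Finally, let $i\in S$ and choose $\nu\in X^+$ with $\nu^i>n_i$. Then $\psi_{S,\Lambda,\bn}(a_\nu^*a_\nu)=0$, whereas $a_\nu a_\nu^*=1$. So the null space is not a right ideal.
\end{proof}

For $G=SU(2)$ the states $\psi_{I,0,n}$ are the states $\psi_n$ of \cite[Theorem 6.5]{FST}. Corollary \ref{cor-real}, Proposition \ref{prop-nonhaar} and Theorem \ref{thm-zero} together give the exact range of the Kawada--It\^o theorem among the $q$-deformations.

\begin{corollary}\label{cor-final}
Let $G$ be a compact connected Lie group and let $q\in[-1,1]$. Every idempotent state on $G_q$ is a Haar idempotent if and only if $0<|q|<1$ or $\Pol(G_q)$ is commutative.
\end{corollary}

\end{document}
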